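# The rate of convergence to the scaling limit of the continuous-space symbiotic branching model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Hammer and Ortgiese proved that the symbiotic branching model with negatively correlated noises, started from complementary Heaviside functions, has a diffusive scaling limit. We determine the speed of convergence up to logarithmic factors, for every correlation $\varrho\in(-1,1)$. If space is rescaled by $n$ and time by $n^2$, the error in the joint Laplace–Fourier transforms of the populations, maximized over all test functions, is $n^{-1}(\log n)^{O(1)}$. The same two-sided estimate holds in Kolmogorov distance for the finite-dimensional distributions of the endpoints of the interface. It also follows that the unscaled interface has polylogarithmic expected width.

## 1. Introduction

### 1.1. The model and its scaling limit

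Etheridge and Fleischmann [EF] introduced the system
$$
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma uv}\,\dot W^1,\qquad \partial_tv=\tfrac12\Delta v+\sqrt{\gamma uv}\,\dot W^2 \tag{1.1}
$$
on $\mathbb R$, where $\gamma>0$ and the space-time white noises have correlation $\varrho$. We assume $\varrho\in(-1,1)$ throughout. For nonnegative tempered initial data there is a nonnegative solution. It is unique in law, strong Markov, and jointly continuous for $t>0$. The case $\varrho=0$ is the mutually catalytic model of Dawson and Perkins [DP].

Let $(u^\gamma,v^\gamma)$ be the solution started from $(\mathbf 1_{\mathbb R^-},\mathbf 1_{\mathbb R^+})$. The two types coexist only between the points
$$
X^-_t=\inf\{x:v^\gamma_t(x)>0\},\qquad X^+_t=\sup\{x:u^\gamma_t(x)>0\}.
$$
Replacing $(t,x)$ by $(n^2t,nx)$ multiplies the rate by $n$ [EF, Lemma 8]. The diffusive limit is therefore the limit $\gamma\to\infty$.

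**Theorem 1.1** (Blath, Hammer and Ortgiese [BHO, Theorems 1.5 and 1.10]). *For $\varrho\in(-1,-1/\sqrt2)$, the processes $(u^\gamma,v^\gamma)$ converge in law, as continuous processes with values in pairs of tempered measures, to a limit $(\mu,\nu)$. At each fixed positive time, $\mu_t$ and $\nu_t$ are absolutely continuous and mutually singular. For all $\varrho\in(-1,0)$, convergence holds in the Meyer–Zheng topology.*

For $\varrho<0$, Hammer and Ortgiese [HO] showed that the limiting interface at a fixed time is a single point. The boundary case $\varrho=-1$ is treated in [T, HOV], and infinite rate models on lattices in [KM, DM]. See [BO] for a survey. These convergence theorems rest on tightness and uniqueness of limit points, and they give no error estimate. We know of no rate of convergence for any $\varrho\in(-1,1)$.

### 1.2. Main results and open problems

The law of the model is determined by the Laplace–Fourier functionals [M, EF]
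$$
F(\mu,\nu,\phi,\psi)=\exp\Big(-\sqrt{1-\varrho}\,\langle\mu+\nu,\phi+\psi\rangle+i\sqrt{1+\varrho}\,\langle\mu-\nu,\phi-\psi\rangle\Big).
$$
We measure the distance to the limit by
$$
d_\gamma(t_1,\dots,t_k)=\sup\Big|\mathbb E\prod_{j=1}^kF(u^\gamma_{t_j},v^\gamma_{t_j},\phi_j,\psi_j)-\mathbb E\prod_{j=1}^kF(\mu_{t_j},\nu_{t_j},\phi_j,\psi_j)\Big|.
$$
The supremum is over all nonnegative, bounded, rapidly decreasing $\phi_j,\psi_j$. Their size and regularity are unrestricted, so $d_\gamma$ also sees point values of the densities.

**Theorem 1.2.** *Let $\varrho\in(-1,1)$. The finite-dimensional distributions of $(u^\gamma,v^\gamma)$ converge to those of a measure-valued process $(\mu_t,\nu_t)_{t>0}$, which for $\varrho<0$ is the process of Theorem 1.1. For every $T\ge1$ there is $C=C(\varrho,T)$ such that, for $\gamma\ge C$, $k\ge1$ and $t_1,\dots,t_k\in[1/T,T]$,*
$$
\frac1{C\gamma(\log\gamma)^3}\le d_\gamma(t_1,\dots,t_k)\le\frac{Ck(\log\gamma)^C}{\gamma}. \tag{1.2}
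$$
*For each $t>0$, almost surely, $\mu_t$ and $\nu_t$ are absolutely continuous with supports $(-\infty,I_t]$ and $[I_t,\infty)$, where*
$$
\mathbb P(I_t\le x)=\frac12+\frac1{\arccos(-\varrho)}\arctan\Big(\sqrt{\tfrac{1+\varrho}{1-\varrho}}\,\operatorname{erf}\tfrac{x}{\sqrt{2t}}\Big). \tag{1.3}
$$

Weak convergence of measures does not control their supports. Nevertheless, the endpoints satisfy a Berry–Esseen estimate of the same order.

**Theorem 1.3.** *Let $\varrho\in(-1,1)$, $T\ge1$ and $k\ge1$. There is $C=C(\varrho,T,k)$ such that, for $\gamma\ge C$, $t_1,\dots,t_k\in[1/T,T]$ and any fixed choice of $X_j\in\{X^-_{t_j},X^+_{t_j}\}$,*
$$
\frac1{C\gamma(\log\gamma)^2}\le\sup_{x\in\mathbb R^k}\big|\mathbb P(X_j\le x_j\ \forall j)-\mathbb P(I_{t_j}\le x_j\ \forall j)\big|\le\frac{C(\log\gamma)^C}{\gamma}. \tag{1.4}
$$
*Moreover, $\mathbb E(X_t^+-X_t^-)^+\le C(\log\gamma)^C/\gamma$ for $t\in[1/T,T]$.*

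Scaling turns this into a statement about large times.

**Corollary 1.4.** *Fix $\varrho\in(-1,1)$ and $\gamma>0$. As $t\to\infty$,*
$$
\sup_x\big|\mathbb P(X^\pm_t\le x\sqrt t)-\mathbb P(I_1\le x)\big|=t^{-1/2}(\log t)^{O(1)},\qquad \mathbb E(X_t^+-X_t^-)^+\le(\log t)^{O(1)}.
$$

**Remark 1.5.** The contribution of this paper is the quantitative estimates. The qualitative statements of Theorem 1.2 come out of the proof and are included because the estimates refer to them. For $\varrho=0$, a lattice analogue of (1.3), conditional on a single-point interface, appears in [KO, Corollary 1.2].

**Remark 1.6** (Open problems). We do not identify the powers of the logarithm. For $\varrho=-1$ the stationary interface has infinite mean width [MT], which suggests that a logarithm is sometimes needed in (1.4). Our bounds concern finite-dimensional distributions, and we do not obtain a rate in a metric on path space.

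### 1.3. Strategy of proof and organization

We apply Mytnik's self-duality [M] to two solutions with different rates. The defect in the duality is, up to a power of $\gamma$, the overlap of their branching activities. For $\varrho\ge0$ the mean activity is unbounded in $\gamma$. Section 2 shows that it can be controlled after weighting by a power of the local density.

To make the estimate uniform in the test functions, we must also divide by the minimal density. Section 3 does this at very large rate. There the types are almost ordered, which confines ratios of local masses to a wedge.

In Section 4 we average over a shear and a dilation, so that the overlap factorizes. The dilation changes only an auxiliary rate, and the average over the shear is removed by analyticity. Section 5 treats the endpoints and Section 6 the lower bounds. Standard facts are collected in the Appendix.

The use of planar Brownian motion in a wedge goes back to [DP, BDE]. Smoothing inside a duality is taken from [AT, BHO]. Counting wrongly ordered pairs is a device of Cox and Durrett [CD], and the supersolution in Lemma 5.2 follows Iscoe's method [I].

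*Notation.* Put $\theta=\arccos(-\varrho)$, $p=\pi/\theta>1$ and $q=\min(p,2)$. Write points of the wedge $\mathbb W=\{|\arg z|\le\theta/2\}$ as
$$
z=z^ue^{i\theta/2}+z^ve^{-i\theta/2},\qquad z^w=z^u+z^v\asymp|z|\asymp\operatorname{Re}z .
$$
A solution $(u,v)$ thus becomes a $\mathbb W$-valued function $Z$, and we write $w=u+v$. Likewise a pair $(\phi,\psi)$ becomes $\Phi$, with mass $|\Phi|_1=\int\Phi^w$. Then
$$
F(Z,\Phi)=\exp\big(-\sqrt2(\langle\bar Z,\Phi^u\rangle+\langle Z,\Phi^v\rangle)\big),\qquad |F(Z,\Phi)|=e^{-\sqrt{1-\varrho}\langle w,\Phi^w\rangle}.
$$
On $\mathbb W$ define
$$
\Theta(z)=\tfrac12+\tfrac{\arg z}\theta\asymp\tfrac{z^u}{z^w},\qquad\alpha(z)=\cos(p\arg z)\asymp\Theta(1-\Theta),
$$
$$
H_\beta(z)=|z|^\beta\alpha(z)\asymp z^uz^v(z^w)^{\beta-2}.
$$
The heat semigroup and kernel are $S_t$ and $g_t$. For $f\ge0$ we call $M_s=\langle Z_s,S_{t-s}f\rangle$ a *heat martingale*. We write $[M]$ for the common bracket of $M^u$ and $M^v$, and $M^*_s=\sup_{r\le s}|M_r|$.

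Throughout, $n$ is a large real number, and
$$
\varepsilon=1/n,\qquad L=(\log n)^2,\qquad K(x)=\tfrac n\pi\operatorname{sech}(nx),\qquad \hat f=K*f,\qquad\|f\|=\int\frac{f(x)}{1+x^2}\,dx .
$$
We write $f(B)=\int_Bf$. The relations $a\lesssim b$ and $a\prec b$ mean $a\le Cb$ and $a\le CL^Cb$. Constants depend on $\varrho$ and $T$, and in Section 5 also on $k$. The symbol $o_n$ denotes a quantity bounded by a deterministic function of $n$ that decays faster than every power.

## 2. A bound on the local branching activity

In this section $Z$ is any solution with rate $\gamma\ge n$. Its *activity* is
$$
A_s(y)=\hat w_s(y)^{q-2}\big(\gamma u_s(y)v_s(y)+n\,\hat u_s(y)\hat v_s(y)\big),
$$
taken to be $0$ if $w_s\equiv0$. We first show that the types separate unless the mass becomes very large.

**Lemma 2.1.** *Let $\|w_0\|\le e^L$, $|x|\le n$, $1\le\beta\le q$, $L^{40}\varepsilon^2\le\delta\le1$ and $\delta'=L^{-32}\delta$. Put $M_s=S_{\delta-s}Z_s(x)$ for $s\le\delta-\delta'$. Let $\sigma$ be a stopping time up to which $|M|\le e^{2L}$; if $\beta<p$, we also allow $\sigma=\infty$. Then*
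$$
\mathbb E[H_\beta(M_{\delta-\delta'});\sigma>\delta-\delta']\lesssim L^{-1}H_\beta(M_0)+o_n .
$$

*Proof.* Since $H_\beta(M)$ is a supermartingale, we may assume $|M_0|\ge e^{-L}$. Lemma A.1(b),(d) then gives
$$
\mathbb E[(M^*_s)^\beta\alpha(M_s);s<\sigma]+\mathbb E\int_0^\sigma|M|^{\beta-2}d[M]\lesssim L\,H_\beta(M_0). \tag{2.1}
$$
Let $r=\delta-s$, $h(y)=y+1-e^{-y}$ and
$$
Q_s=r^{-1/8}\iint u_s(a)v_s(b)\,g_r(x-a)g_r(x-b)\,h\big(|a-b|/\sqrt r\big)\,da\,db .
$$
After conjugation by the two heat kernels, $\partial_s+\frac12(\partial_a^2+\partial_b^2)$ acts on functions of $s$ and $D=a-b$ as
$$
\partial_s+\partial_D^2-(D/r)\partial_D. \tag{2.2}
$$
We have $h(0)=0$, $h'(0)=2$ and $h''-\frac y2h'+\frac18h\le-e^{-y}-\frac y4\le-\frac12$. The product formula of Appendix A.1 therefore gives
$$
dQ_s\le-\tfrac12r^{-9/8}M^u_sM^v_s\,ds+4\gamma^{-1}r^{-5/8}d[M]_s+d(\text{local martingale}).
$$

The weight $\omega_s=(M^*_s)^{\beta-2}$ is nonincreasing, so $d(\omega Q)\le\omega\,dQ$. By Lemma A.2, $\omega_0Q_0\lesssim\delta^{-1/8}LH_\beta(M_0)+o_n$. Take expectations, retain only the times with $r\in[\delta',2\delta']$, and use (2.1). Since $\gamma\sqrt{\delta'}\ge L^4$,
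$$
\frac1{\delta'}\int_{\delta-2\delta'}^{\delta-\delta'}\mathbb E[\omega_sM^u_sM^v_s;s<\sigma]\,ds\lesssim L\Big(\big(\tfrac{\delta'}\delta\big)^{1/8}+\tfrac1{\gamma\sqrt{\delta'}}\Big)H_\beta(M_0)+o_n\lesssim L^{-3}H_\beta(M_0)+o_n .
$$
Distinguishing whether $|M_s|\ge L^{-2}M_s^*$, we also have
$$
H_\beta(M_s)\lesssim L^2\omega_sM_s^uM_s^v+L^{-2}(M^*_s)^\beta\alpha(M_s).
$$
Together with (2.1), this gives the asserted bound for the time average of $\mathbb E[H_\beta(M_s);s<\sigma]$. This expectation is nonincreasing in $s$. ∎

**Proposition 2.2.** *Let $\tau,\sigma$ be stopping times with $\|w_s\|\le n^5$ for $s\le\sigma$. Let $x_0$ be $\mathcal F_\tau$-measurable with $|x_0|\le L^2$, and let $L^{20}\varepsilon\le r\le L^{30}$. On $\{\tau<\sigma\}$,*
$$
\mathbb E\Big[\int_\tau^{(\tau+r^2)\wedge\sigma}\!\!\int_{|y-x_0|\le r}A_s(y)\,dy\,ds\,\Big|\,\mathcal F_\tau\Big]\prec\varepsilon^{2-q}\big\langle w_\tau,e^{-|\cdot-x_0|/r}\big\rangle^q+o_n .
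$$

*Proof.* By the strong Markov property we may take $\tau=0$. Put $B=[x_0-r,x_0+r]$, $\delta=L^{40}\varepsilon^2\le r^2$ and $\delta'=L^8\varepsilon^2$.

*Step 1: small boxes.* Let $t\in\varepsilon^2\mathbb N_0$ and $x\in B$. On the box $[t,t+\varepsilon^2]\times[x-\varepsilon,x+\varepsilon]$, both coordinates of $\hat Z_s(y)$ are comparable to those of the heat martingale $R_s=S_{t+\varepsilon^2-s}\hat Z_s(x)$. Also $d[R]_s\gtrsim n^2\int_{|y-x|\le\varepsilon}\gamma uv\,dy\,ds$. The activity in the box is therefore at most a constant times
$$
\varepsilon^2\int|R|^{q-2}d[R]+\int H_q(R_s)\,ds .
$$
By Lemma A.1(b),(d), its part before $\sigma$ has conditional expectation $\prec\varepsilon^2H_q(\hat Z_t(x))+o_n$.

Next, $K\lesssim L^{20}g_\delta$ on $[-\sqrt\delta,\sqrt\delta]$, and the tail of $K$ contributes $o_n$. The function $z^uz^v(z^w)^{q-2}$ increases in both coordinates. Hence the expectation in the proposition is
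$$
\prec\varepsilon\sum_{t\in\varepsilon^2\mathbb N_0,\ t\le r^2}\int_B\mathbb E[H_q(S_\delta Z_t(x));t<\sigma]\,dx+o_n. \tag{2.3}
$$

*Step 2: absorption.* Fix $t,x$, and let $M_s=S_{t+\delta-s}Z_s(x)$ for $t\le s\le t':=t+\delta-\delta'$. If $p\le2$, then $H_q$ is harmonic. If $p>2$, it has bounded Laplacian. Apply optional stopping at $t'\wedge\sigma$, and absorb the contribution of $\{\sigma>t'\}$ by Lemma 2.1. On $\{t<\sigma\}$ this gives
$$
H_q(M_t)\lesssim\mathbb E\Big[|M_\sigma|^q\mathbf 1_{\{\sigma\le t'\}}+\mathbf 1_{\{p>2\}}\big([M]_{t'\wedge\sigma}-[M]_t\big)\,\Big|\,\mathcal F_t\Big]+o_n. \tag{2.4}
$$

*Step 3: summation.* Let $f=e^{-|\cdot-x_0|/r}$ and $N_s=\langle Z_s,S_{2r^2-s}f\rangle$. We have $S_af\asymp f$ for $a\le2r^2$. For $a\in[\delta',\delta]$,
$$
\sup_{x\in B}g_a(x-y)\lesssim nf(y),\qquad\int_Bg_a(x-y)\,dx\lesssim f(y).
$$
Consequently $\int_B|M_s|^qdx\lesssim n^{q-1}|N_s|^q$ and $\int_Bd[M]_s\,dx\lesssim n\,d[N]_s$. Each time lies in at most $L^{40}+1$ of the intervals $[t,t']$. By (2.4), the sum in (2.3), including its prefactor, is
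$$
\prec\varepsilon^{2-q}\,\mathbb E\big[(N^*_{\sigma\wedge2r^2})^q+\mathbf 1_{\{p>2\}}[N]_{\sigma\wedge2r^2}\big]+o_n .
$$
By Lemma A.1(b), this is $\prec\varepsilon^{2-q}|N_0|^q+o_n$. ∎

**Corollary 2.3.** *If $|Z_s|_1\le n^5$ for $s\le\sigma$, then*
$$
\mathbb E\int_0^{T\wedge\sigma}\!\!\int_{|y|\le3L}\frac{A_s(y)}{(1+|Z_s|_1)^q}\,dy\,ds\prec\varepsilon^{2-q}.
$$

*Proof.* The times with $2^{j-1}<1+|Z_s|_1\le2^j$ come after $\tau_j=\inf\{s:|Z_s|_1\le2^j\}$. Apply Proposition 2.2 at $\tau_j$ with $x_0=0$ and $r=3L$, and sum over the $O(\log n)$ values of $j$. ∎

## 3. The interface at very large branching rate

In this section $Z$ has Heaviside initial data and rate $\Gamma=e^n$. Put
$$
m_t=1\wedge\inf_{|x|\le4L}\hat w_t(x).
$$

**Proposition 3.1.** *There is a stopping time $\sigma\le2T$ with $\mathbb P(\sigma<2T)\lesssim n^{-2}$ such that (G1) below holds up to $\sigma$ and, for $L^{40}\varepsilon^2\le s\le T$,*
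$$
\mathbb E\int_s^{2s}\mathbf 1_{\{t<\sigma\}}\int_{|y|\le4L}A_t(y)\,m_t^{-q}\,dy\,dt\prec s .
$$

### 3.1. Construction of the stopping time

Let $\sigma$ be the first time at which one of the conditions (G1)–(G5) fails, capped at $2T$. We show that each fails, while its predecessors still hold, with probability $O(n^{-2})$. Put $\varepsilon_0=n^{-2}$.

*Upper bounds.* We require
$$
\|w_t\|\le n^3,\qquad\int_0^t\!\!\int\frac{\Gamma u_s(y)v_s(y)}{(1+y^2)^2}\,dy\,ds\le n^6. \tag{G1}
$$
The failure probability is bounded by (A.1), applied to $\langle w_t,S_{2T-t}(1+x^2)^{-1}\rangle$.

*Lower bound.* We require
$$
S_{\varepsilon_0^2}w_t(x)\ge n^{-11}\qquad(|x|\le n). \tag{G2}
$$
For every $(t,x)$ there is $(t',x')\in\frac14\varepsilon_0^2\mathbb N\times\varepsilon_0\mathbb Z$ with
$$
t'-t\in[\tfrac14\varepsilon_0^2,\tfrac12\varepsilon_0^2],\qquad|x-x'|\le\varepsilon_0,\qquad S_{\varepsilon_0^2}w_t(x)\gtrsim S_{t'-t}w_t(x'). \tag{3.1}
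$$
There are $O(n^7)$ relevant grid points, and the associated martingales start from $1$. Lemma A.1(a) and a union bound suffice.

*Ordering.* We require
$$
\iint_{[-n,n]^2}u_t(a)v_t(b)(a-b)^+da\,db\le e^{-n/2}. \tag{G3}
$$
With $r=n^2-t$, consider $r^{-1}\iint u_t(a)v_t(b)(a-b)^+g_r(a)g_r(b)\,da\,db$. It starts from $0$ and dominates $cn^{-4}$ times the left side of (G3). By (2.2), its drift is $r^{-1}\int u_tv_tg_r^2$, whose time integral is $\lesssim n^6e^{-n}$ under (G1). Optional stopping shows that the failure probability is $o_n$.

Let $\xi_t$ be the smallest point of $[-n,n]$ with $u_t([\xi_t,n])=v_t([-n,\xi_t])$, so that $\xi_0=0$. By (G3), $\varepsilon_0\,u_t([\xi_t+\varepsilon_0,n])^2\le e^{-n/2}$, and similarly for $v$. Thus
$$
u_t([\xi_t+\varepsilon_0,n])+v_t([-n,\xi_t-\varepsilon_0])\le2ne^{-n/4}. \tag{3.2}
$$

*Propagation.* For each power of two $\ell\in[\varepsilon_0,1]$ and each $\tau\in\ell^2\mathbb N_0$, let $B^+=[\xi_\tau+L\ell,n/2]$ and $B^-=[-n/2,\xi_\tau-L\ell]$. We require, for $t\in[\tau,\tau+\ell^2]$,
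$$
u_t(B^+)+v_t(B^-)+\int_\tau^t\!\!\int_{B^+\cup B^-}\Gamma uv\le e^{-L}. \tag{G4}
$$
Let $f$ be the indicator of the $\ell$-neighbourhood of $B^+$. By (G1), (3.2) and Gaussian decay, the martingale $\langle u_t,S_{\tau+\ell^2-t}f\rangle$ is at most $e^{-3L}$ at time $\tau$. Its test function is bounded below on $B^+$. Apply (A.1), do the same for $v$, and take a union bound.

If $|\xi_\tau|\le n/4$ and $|\xi_t-\xi_\tau|>2L\ell$, then (3.2) and (G4) give an interval of length $(L-1)\ell$ with total mass $o_n$. This contradicts (G2). Starting with $\ell=1$, which keeps $\xi$ in the required range, we deduce
$$
|\xi_t-\xi_{t'}|\lesssim L\big(|t-t'|^{1/2}+\varepsilon_0\big) \tag{3.3}
$$
as long as (G1)–(G4) hold. The smallest $\ell$ also gives
$$
\int_0^t\!\!\int_{|y|\le n/2,\ |y-\xi_s|\ge L^2\varepsilon_0}\Gamma u_s(y)v_s(y)\,dy\,ds=o_n. \tag{3.4}
$$

*Heat flow away from the interface.* Let $\mathcal D$ be the set of powers of two in $[\varepsilon/(4L^2),1]$. Set $w_\tau\equiv1$ and $\xi_\tau=0$ for $\tau<0$. For a small constant $c$ we require
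$$
S_{\varepsilon_0^2}w_t(x)\ge c\,S_{\ell^2}w_\tau(y) \tag{G5}
$$
whenever
$$
\ell\in\mathcal D,\quad \tau\in\ell^2\mathbb Z,\quad t-\tau\in[2\ell^2,3\ell^2],\quad |x|\le5L,\quad|x-\xi_\tau|\ge\tfrac12L^2\ell,\quad|x-y|\le\ell .
$$
Choose $(t',x')$ as in (3.1), and consider $S_{t'-s}w_s(x')$ for $\tau\vee0\le s\le t'-\varepsilon_0^2/4$. By (G1), (3.3) and (3.4), its bracket is $o_n$. By Doob's inequality it moves by more than $n^{-12}$ only with probability $o_n$. Its initial value is $\gtrsim S_{\ell^2}w_\tau(y)\gtrsim n^{-11}$. A union bound over the polynomially many choices of $(\ell,\tau,t',x')$ completes the construction.

### 3.2. Ratios of local masses

**Lemma 3.2.** *Let $\ell\in\mathcal D$ and $0<\tau\le2T$. Let $D$ be the maximum of $S_{\ell^2}w_\tau(x)/S_{\ell^2}w_\tau(x')$ over $x,x'\in\ell\mathbb Z$ within distance $L^{25}\ell$ of $\xi_\tau$. Then $\mathbb E[D^q;\tau<\sigma]\prec1$.*

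*Proof.* Condition at time $\tau_*=(\tau-L^{54}\ell^2)^+$. By (3.3) it suffices to consider points within $L^{29}\ell$ of $\xi_{\tau_*}$. There are $\prec1$ of them, so we may fix $x<x'\le x+2L^{25}\ell$. For $\tau_*\le s\le\tau\wedge\sigma$, put $r=\tau+\ell^2-s$, $M_s=S_rZ_s(x)$ and $N_s=S_rZ_s(x')$.

Lemma A.2 and (G2) give $|M_{\tau_*}|\asymp|N_{\tau_*}|$ if $\tau_*>0$. If $\tau_*=0$, this follows from $w_0\equiv1$. Furthermore,
$$
\operatorname{Im}(M_s\bar N_s)=\sin\theta\iint u_s(a)v_s(b)\big[g_r(x-a)g_r(x'-b)-g_r(x-b)g_r(x'-a)\big]\,da\,db .
$$
The expression in square brackets is nonnegative for $a\le b$, and at least $-C\ell^{-3}(a-b)$ for $a>b$. By (G1) and (G3), $\operatorname{Im}(M_s\bar N_s)\ge-o_n$. Both moduli lie between $cn^{-11}$ and $n^5$.

Hence the conformal local martingale $M/N$ stays in the wedge $\{-1/L\le\arg z\le\theta\}$. By Lemma A.1(a), its modulus and the reciprocal have tails $\lesssim\lambda^{-p+C/L}$. Both are bounded by $n^{17}$, and in this range the tails are $\lesssim\lambda^{-p}$. Since $q\le p$, their $q$th moments are $\lesssim\log n$. ∎

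*Proof of Proposition 3.1.* For $\ell\in\mathcal D$ and $\tau\in\ell^2\mathbb Z$, let $b(\ell,\tau)$ be the minimum of $S_{\ell^2}w_\tau(y)$ over $y\in\ell\mathbb Z$ with $|y-\xi_\tau|\le L^3\ell$.

Let $t<\sigma$ and $|x|\le4L$. Then $\hat w_t(x)\gtrsim K*S_{\varepsilon_0^2}w_t(x)$, and at least half of the points $\tilde x\in[x-\varepsilon,x+\varepsilon]$ satisfy $|\tilde x-\xi_t|\ge\varepsilon/2$. For each such point, $|\tilde x-\xi_t|\in[L^2\ell,2L^2\ell)$ for some $\ell\in\mathcal D$. By (3.3) and (G5),
$$
m_t^{-q}\prec1+\sum_{\ell\in\mathcal D}\ \sum_{\tau\in\ell^2\mathbb Z,\ \tau>0}\mathbf 1_{\{t-\tau\in[2\ell^2,3\ell^2]\}}\,b(\ell,\tau)^{-q}. \tag{3.5}
$$
Here we used that $b(\ell,\tau)=1$ for $\tau\le0$.

All weights are polynomially bounded in $n$ by (G2). By (3.2) and (3.4), the region $|y-\xi_t|\ge L^2\varepsilon$ therefore contributes $o_n$ to the integral in the proposition.

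For the term $1$ in (3.5), apply Proposition 2.2 at time $0$ with $x_0=0$ and $r=L^2\sqrt s$. The contribution is $\prec\varepsilon^{2-q}s^{q/2}\le s$.

For the term $(\ell,\tau)$, apply it at time $\tau$ with $x_0=\xi_\tau$ and $r=L^{23}\ell$. The weight $b(\ell,\tau)$ is $\mathcal F_\tau$-measurable, and
$$
\langle w_\tau,e^{-|\cdot-\xi_\tau|/r}\rangle\prec\ell\,D\,b(\ell,\tau).
$$
By Lemma 3.2 the contribution is $\prec\varepsilon^{2-q}\ell^q\prec\ell^2$. There are $O(\log n)$ scales $\ell$, and at most $2s/\ell^2$ relevant values of $\tau$ for each. ∎

## 4. Self-duality and the rate of convergence

Fix $1/T\le t_1<\dots<t_k\le T$ and test functions $\Phi_j$. Coinciding times can be merged. Write
$$
\Psi_\gamma=\mathbb E\prod_jF(Z^\gamma_{t_j},\Phi_j),
$$
and let $Z_0$ denote the Heaviside state. Until Section 4.3 we assume
$$
\gamma\in[n,2n],\qquad k\le n,\qquad|\Phi_j|_1\le n,\qquad\operatorname{supp}\Phi_j\subset[-L,L]. \tag{4.1}
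$$

Let $Y$ solve (1.1) with rate $\gamma$ backwards in time, from $Y_{t_k}=0$ down to time $0$, with jumps $Y_{t_j-}=Y_{t_j}+\Phi_j$. Self-duality and the Markov property give $\Psi_\gamma=\mathbb EF(Z_0,Y_0)$.

Let $Z$ be the process of Section 3, and let $\kappa$ be uniform on $[1,1+1/L]$, with $Y,Z,\kappa$ independent. Given $\kappa$, the process $Z'_s(x)=Z_{\kappa^2s}(\kappa x)$ is a solution with rate $\kappa\Gamma$ started from $Z_0$. For $|\lambda|\le1/L$ define the sheared solutions
$$
Z'^\lambda_s(x)=e^{\lambda x+\lambda^2s/2}Z'_s(x+\lambda s),\qquad Y^\lambda_s(x)=e^{\lambda x+\lambda^2(t_1-s)/2}Y_s(x+\lambda(t_1-s))\quad(s<t_1).
$$
With $t_0=t_1/2$, put
$$
D_1(\lambda)=\mathbb EF(K*Z'_{t_0},Y^\lambda_{t_0})-\mathbb EF(Z_0,Y^\lambda_0),
$$
$$
D_2(\lambda)=\mathbb E\prod_{j=1}^kF(K*Z'^\lambda_{t_j},\Phi_j)-\mathbb EF(K*Z'^\lambda_{t_0},Y_{t_0}).
$$
Then
$$
D_1(0)+D_2(0)=\mathbb E\prod_jF(K*Z'_{t_j},\Phi_j)-\Psi_\gamma, \tag{4.2}
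$$
and the first term on the right is the same for all $\gamma\in[n,2n]$.

### 4.1. Comparison on average

**Proposition 4.1.** $\displaystyle\int_{-1/L}^{1/L}\big(|D_1(\lambda)|+|D_2(\lambda)|\big)\,d\lambda\prec k\varepsilon$.

*Proof.* Put $\delta_0=L^{40}\varepsilon^2$. We consider two kinds of interval $[s_0,s_1]$.

- On $[\delta_0,t_0]$, let $F_s=F(K*Z'_s,Y_s^\lambda)$, $\zeta_s=s-t_1$ and $\eta=1$.
- On $[t_{j-1},t_j]$, let $F_s=F(K*Z'^\lambda_s,Y_s)$, $\zeta_s=s$ and $\eta=\prod_{1\le i<j}F(K*Z'^\lambda_{t_i},\Phi_i)$.

In Steps 1–3 we prove
$$
\int_{-1/L}^{1/L}\big|\mathbb E[\eta(F_{s_1-}-F_{s_0})]\big|\,d\lambda\prec\varepsilon. \tag{4.3}
$$

*Step 1: the duality defect.* In both cases, $F_s$ pairs $Z'_s(a)$ with $Y_s(b)$ through a kernel
$$
\mathcal K_s(a,b)=K(a-b-\lambda\zeta_s)\,e^{E},
$$
where $E=\lambda b-\lambda^2(t_1-s)/2$ in the first case and $E=\lambda a-\lambda^2s/2$ in the second. Direct differentiation gives
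$$
(\partial_s+\tfrac12\partial_a^2-\tfrac12\partial_b^2)\mathcal K=0. \tag{4.4}
$$

Let $\tilde\sigma$ be the first time, going backwards from $s_1-$, at which $|Y_s|_1\ge n^5$ or $\langle Y^w_s,\cosh(4\,\cdot)\rangle\ge e^{5L}$. Up to bounded deterministic factors these processes are martingales, with means $\lesssim n^2$ and $\lesssim n^2e^{4L}$. Hence $\mathbb P(\tilde\sigma\ge s_0)\lesssim n^{-3}$. The bracket of the second martingale gives
$$
\mathbb E\int_{s_0\vee\tilde\sigma}^{s_1}\!\int\gamma Y^u_s(y)Y^v_s(y)\cosh^2(4y)\,dy\,ds\lesssim e^{10L}. \tag{4.5}
$$
Write $\mathcal K f$ and $f\mathcal K$ for integration of $f$ against the variables $b$ and $a$, respectively. We claim that
$$
\begin{aligned}
\big|\mathbb E[\eta(F_{s_1-}-F_{s_0})]\big|\lesssim n^{-2}+\mathbb E\int_{s_0}^{s_1}\mathbf 1_{\{\tilde\sigma<s<\sigma/\kappa^2\}}|F_s|\Big(&\int\Gamma u'_sv'_s\,(\mathcal KY^u_s)(\mathcal KY_s^v)\,da\\
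&+\int\gamma Y^u_sY^v_s\,(u'_s\mathcal K)(v'_s\mathcal K)\,db\Big)ds.
\end{aligned}\tag{4.6}
$$

To see this, condition on $\kappa$, and let $F(s,s')$ pair $Z'_s$ with $Y_{s'}$ through $\mathcal K_s$. Follow
$$
\mathbb E\big[\eta F(s,s')\mathbf 1_{\{s<\sigma/\kappa^2\}}\mathbf 1_{\{s'>\tilde\sigma\}}\big]
$$
along a fine staircase approximating the diagonal. Apply (A.3) to $Z'$ on the horizontal steps and to $Y$ on the vertical steps. At fixed rates all moments are finite, so we may let the mesh tend to zero. The terms with derivatives of $\mathcal K$ cancel by (4.4), and the Itô terms give the integrals in (4.6). The jumps of the indicators, and their removal at both ends, cost at most $3\mathbb P(\sigma<2T)+3\mathbb P(\tilde\sigma\ge s_0)$. This proves (4.6).

*Step 2: a product bound.* Substitute $a=y+\lambda\zeta_s$ in the first integral and $b=y$ in the second. Put
$$
t=\kappa^2s,\qquad x=x(y)=\kappa(y+\lambda\zeta_s).
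$$
On the event in (4.6), $(\mathcal KY^w_s)(y+\lambda\zeta_s)\lesssim ne^{5L-3|y|}$ and $(w'_s\mathcal K)(y)\lesssim n^5e^{|y|}$. By (G1) and (4.5), the region $|y|>3L$ contributes $o_n$.

For $|z|\le L\varepsilon$ we have $K(z/\kappa)\asymp K(z)$, and larger $|z|$ contribute $o_n$. Also $E$ is bounded when $|a|,|b|\lesssim L$. For $|y|\le3L+1$ it follows that, up to additive errors $o_n$,
$$
(u'_s\mathcal K)(y)\asymp\hat u_t(x),\qquad(\mathcal KY^u_s)(y+\lambda\zeta_s)\asymp\hat Y^u_s(y),
$$
and likewise for $v$. The additive errors contribute $o_n$ to (4.6), because the stopped branching measures of this region have polynomially bounded expectation.

Now let $|y|\le3L$. We have $-\log|F_s|\asymp\int(w'_s\mathcal K)(b)Y^w_s(b)\,db$, and we bound this below in two ways. First, $\hat w_t(x(b))\ge m_t$ for $|b|\le3L$, and $Y_s$ has mass $o_n$ outside this range. Second, $|(\log\hat w_t)'|\le n$, so $\hat w_t(x(b))\gtrsim\varepsilon K(b-y)\hat w_t(x)$ for $|b-y|\le L\varepsilon$. Therefore
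$$
-\log|F_s|\gtrsim m_t|Y_s|_1+\varepsilon\,\hat w_t(x)\hat Y^w_s(y)-o_n .
$$
Since $q\le2$ and $m_t\le1$, we obtain
$$
|F_s|\lesssim\big(\varepsilon\,\hat w_t(x)\hat Y_s^w(y)\big)^{q-2}\,m_t^{-q}\,(1+|Y_s|_1)^{-q}.
$$
Let $A^Y$ be the activity of $Y$. Apart from the errors already discarded, the integrand of (4.6) at $(s,y)$ is at most a constant times
$$
\varepsilon^{q-1}\cdot\frac{A_t(x)}{m_t^q}\mathbf 1_{\{t<\sigma\}}\cdot\frac{A^Y_s(y)}{(1+|Y_s|_1)^q}\mathbf 1_{\{s>\tilde\sigma\}}. \tag{4.7}
$$

*Step 3: averaging.* Fix $(s,y)$. Since $|\zeta_s|\ge1/(2T)$, integration over $\lambda$ is dominated by integration over $|x|\le4L$. The variable $t=\kappa^2s$ has density $\lesssim L/s$ on $[s,2s]$. By Proposition 3.1, the middle factor of (4.7) has expected $\lambda$-integral $\prec1$, uniformly in $(s,y)$.

The last factor is independent of it. By Corollary 2.3, its expected integral over $(s,y)$ is $\prec\varepsilon^{2-q}$. This proves (4.3), and summing over $j$ bounds $D_2$.

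*Step 4: the initial layer.* By duality, $\mathbb EF(Z_0,Y_0^\lambda)=\mathbb EF(Z^\gamma_{\delta_0},Y^\lambda_{\delta_0})$, with $Z^\gamma$ independent of $Y$. To finish with $D_1$, we replace both $R=Z^\gamma_{\delta_0}$ and $R=K*Z'_{\delta_0}$ by $Z_0$. In both cases Lemma A.1(c) gives $\mathbb E|R(x)-Z_0(x)|\lesssim e^{-|x|/\sqrt{\delta_0}}$.

For $z,z_0$ in the right half-plane, $|e^{-z}-e^{-z_0}|\lesssim|z-z_0|/(1+\operatorname{Re}z_0)$. Since $w_0\equiv1$, this yields
$$
|F(R,Y^\lambda_{\delta_0})-F(Z_0,Y^\lambda_{\delta_0})|\lesssim\frac{\langle|R-Z_0|,(Y^\lambda_{\delta_0})^w\rangle}{1+|Y^\lambda_{\delta_0}|_1}.
$$
The denominator is $\gtrsim1+|Y_{\delta_0}|_1$ unless $Y_{\delta_0}$ has mass greater than $1$ outside $[-3L,3L]$, an event of probability $o_n$. Given $Y$, the expected $\lambda$-integral of the numerator is $\lesssim\sqrt{\delta_0}\,|Y_{\delta_0}|_1$. The total cost is $\lesssim\sqrt{\delta_0}\prec\varepsilon$. ∎

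### 4.2. Removing the average

**Proposition 4.2.** $|D_1(0)|+|D_2(0)|\prec k\varepsilon$.

*Proof.* We first show that, up to $o_n$, each of the four expectations in $D_1$ and $D_2$ has the form
$$
\mathbb EF(R,e^{\lambda\cdot}R'), \tag{4.8}
$$
where $R,R'$ are independent, do not depend on $\lambda$, and satisfy
$$
\mathbb ER^w\equiv1,\qquad\mathbb E\int_{|x|>4L}e^{|x|}R'^w(x)\,dx=o_n .
$$

For $D_1$, take $R'=Y_{t_1-}$ and use duality at rate $\gamma$. Then $R$ is the state at time $t_1$ of a solution started from $K*Z'_{t_0}$ at time $t_0$, or from $Z_0$ at time $0$.

For $D_2$, move $K$ to the second argument of $F$, and restrict $K*\Phi_j$ and $K*Y_{t_0}$ to $[-3L,3L]$. By first moments and (4.1), this costs $o_n$. Duality at rate $\kappa\Gamma$ then turns each term into $\mathbb EF(e^{\lambda\cdot}Z_0,R')$, which is (4.8) with $R=Z_0$. In all cases the tail condition holds because means evolve by the heat equation.

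Let $\chi(x)=(x\wedge4L)\vee(-4L)$. For real $|\lambda|\le1/L$, (4.8) differs by $o_n$ from
$$
\mathbb E\exp\Big(-\sqrt2\int e^{\lambda\chi(x)}\big(\bar RR'^u+RR'^v\big)(x)\,dx\Big).
$$
The expression $\bar RR'^u+RR'^v$ lies in $\mathbb W$. For complex $|\lambda|<r_0:=(\pi-\theta)/(8L)$, the integral therefore has nonnegative real part. So the last display is analytic on this disc and bounded by $1$.

Thus $D_i(r_0z)$ agrees up to $o_n$, for real $z$, with a function $G$ that is analytic and bounded by $2$ on the unit disc. Let $P$ be its Taylor polynomial of degree $N=\lceil L\rceil$. Then $|G-P|\lesssim2^{-N}=o_n$ on $[-\frac12,\frac12]$. Expansion in Legendre polynomials gives $|P(0)|\lesssim N^2\int_{-1/2}^{1/2}|P|$. Proposition 4.1 now yields $|G(0)|\prec k\varepsilon$. ∎

### 4.3. The upper bound and the limit

We claim that, for all test functions and all $k$,
$$
|\Psi_\gamma-\Psi_{\gamma'}|\prec k\varepsilon\qquad(\gamma,\gamma'\in[n,2n]). \tag{4.9}
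$$
Under (4.1), this follows from (4.2) and Proposition 4.2. If $k>n$, it is trivial. If $|\Phi_j|_1>n$ for some $j$, then Lemma A.1(a) gives $|\Psi_\gamma|\lesssim\mathbb E\langle w_{t_j},\Phi_j^w\rangle^{-1}\lesssim\varepsilon$ at every rate.

It remains to remove the support restriction. Let $f\ge0$ be supported in $[L,\infty)$ or $(-\infty,-L]$, with $\int f\le n$. By Lemma A.1(c), $\mathbb E|\langle Z_t^\gamma,f\rangle-\langle Z_0,S_tf\rangle|=o_n$. Up to $o_n$, the parts of the test functions outside $[-L,L]$ thus multiply $\Psi_\gamma$ by a constant of modulus at most $1$ that does not depend on $\gamma$. This proves (4.9).

Summing (4.9) over dyadic $n$ shows that $\Psi_\gamma$ converges, with the error stated on the right of (1.2).

Since $\mathbb Ew_t\equiv1$, the finite-dimensional distributions are tight. The products of $F$ with continuous, compactly supported test functions separate points and are closed under multiplication and conjugation. They therefore determine a limit $Z^\infty=(\mu,\nu)$. Approximation in $L^1$ identifies $\lim\Psi_\gamma$ for general test functions.

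For $\varrho<0$, Meyer–Zheng convergence implies convergence of finite-dimensional distributions along a subsequence, for times in a set of full measure [MZ, Theorem 5]. Our limiting functionals are continuous in the times, being uniform limits, and the process of Theorem 1.1 is right-continuous. Hence the two limits agree.

By Lemma A.1(a), $\mathbb Ew_t(x)^\beta\lesssim1$ for a fixed $\beta\in(1,p)$, and $\mathbb E\langle w_t,f\rangle^{-1}\lesssim1$ for probability densities $f$, uniformly in $\gamma$. By lower semicontinuity, $\mu_t+\nu_t$ has a density in $L^\beta_{\rm loc}$ and has full support. By (G3), $\iint(a-b)^+\mu_t(da)\nu_t(db)=0$. So the supports are separated by a point $I_t\in[-\infty,\infty]$.

Finally, Lemma A.1(d) gives $\mathbb E\Theta(\langle Z_t^\gamma,f\rangle)=\Theta(\langle Z_0,S_tf\rangle)$, and this passes to the limit. Concentrating $f$ at $x$, first at continuity points of the law of $I_t$, we obtain
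$$
\mathbb P(I_t>x)=\Theta(S_tZ_0(x))=\mathbb E\Theta(Z^\gamma_t(x)). \tag{4.10}
$$
This is (1.3), and it shows that $I_t$ is finite. Theorem 1.2 is proved except for the lower bound.

## 5. The endpoints of the interface

From now on $Z=Z^\gamma$, $n=\gamma$ and $t\in[1/T,T]$. We use the results of Section 4 with $2T$ in place of $T$.

**Lemma 5.1.** *For bounded, rapidly decreasing probability densities $f_j$ and times $t_j\in[1/(2T),T]$,*
$$
\Big|\mathbb E\prod_{j=1}^k\Theta(\langle Z_{t_j},f_j\rangle)-\mathbb E\prod_{j=1}^k\Theta(\langle Z^\infty_{t_j},f_j\rangle)\Big|\prec\varepsilon .
$$

*Proof.* For $z\in\mathbb W\setminus\{0\}$,
$$
\Theta(z)=\frac12+\frac1{2i\theta}\int_0^\infty(e^{-a\bar z}-e^{-az})\frac{da}a .
$$
Restricting the integral to $[1/n,n]$ gives a uniformly bounded function, with error $\lesssim\varepsilon(|z|+|z|^{-1})$. For the variables in question this error has expectation $\lesssim\varepsilon$. The truncated product is a mixture of products of $F$, with total variation $\lesssim(\log n)^k$. Apply the upper bound in (1.2). ∎

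To pass from $\Theta$ to supports, we must exclude small remote islands of one type. We begin at the microscopic scale.

**Lemma 5.2.** *Let $G\in\mathcal F_{t-\varepsilon^2}$, $y\in\mathbb R$ and $a=\mathbb E[n\langle u_{t-\varepsilon^2},e^{-n|\cdot-y|}\rangle;G]$. Then*
$$
\mathbb P\big(G,\ u_t\not\equiv0\text{ on }[y-\varepsilon,y+\varepsilon]\big)\lesssim a^{1/34}.
$$

*Proof.* Shift and rescale so that the rate is $1$, $y=0$, and $[t-\varepsilon^2,t]$ becomes $[0,1]$. We may assume $0<a\le1$. Put $\eta=a^{1/34}$. At cost $O(\eta)$, we may assume that $\langle w_0,e^{-|\cdot|}\rangle\le1/\eta$ on $G$.

For $s\in[\frac14,1]$ we have $\mathbb E[u_s(z);G]\lesssim ae^{|z|}$. By (A.4),
$$
\mathbb E[(u_sv_s)(z)^4;G]\le\mathbb E[u_s(z);G]^{1/2}\,\mathbb E[w_s(z)^{15};G]^{1/2}\lesssim a^{1/2}\eta^{-8}e^{8|z|}.
$$
Consider the stochastic convolution $N_s=v_s-S_{s-1/4}v_{1/4}$ on $[\frac14,1]\times[-2,2]$. The Burkholder inequality and the usual heat kernel estimates [S, Lemma 6.2] give
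$$
\mathbb E[|N_s(z)-N_{s'}(z')|^8;G]\lesssim a^{1/2}\eta^{-8}(|s-s'|^2+|z-z'|^4).
$$
Kolmogorov's criterion in the parabolic metric yields $\mathbb E[\sup|N|^8;G]\lesssim a^{1/2}\eta^{-8}=\eta^9$.

By Lemma A.1(a), $\mathbb P(w_{1/4}([-1,1])\le\eta)\lesssim\eta$. Also $\mathbb P(G,u_{1/4}([-1,1])\ge\eta/2)\lesssim a/\eta$. Hence on $G$, outside an event of probability $O(\eta)$,
$$
v\ge b:=c\eta\qquad\text{on }[\tfrac12,1]\times[-2,2]. \tag{5.1}
$$

Let $\chi$ be a smooth nonnegative cutoff supported in $[-2,2]$ and equal to $1$ on $[-\frac32,\frac32]$. For $\varsigma\in(0,1)$ set
$$
\psi_s(z)=\frac{C_0\,\chi(z)}{b\,D},\qquad D=1-s+\varsigma+((|z|-1)^+)^4 .
$$
Where $\chi=1$, we have $\partial_s\psi+\frac12\psi''\lesssim C_0/(bD^2)$. This is at most $\frac12b\psi^2$ if $C_0$ is large. On the rest of the support, $D$ is bounded below. Until (5.1) fails, the drift of $e^{-\langle u_s,\psi_s\rangle}$ is therefore
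$$
e^{-\langle u_s,\psi_s\rangle}\big\langle u_s,-\partial_s\psi-\tfrac12\psi''+\tfrac12v_s\psi^2\big\rangle\ge-Cb^{-1}u_s([-2,2]).
$$
Optional stopping from time $\frac12$ gives
$$
\mathbb E\big[1-e^{-\langle u_1,\psi_1\rangle};\,G,\ (5.1)\text{ holds}\big]\lesssim a/b\lesssim\eta .
$$
As $\varsigma\downarrow0$, $\psi_1\to\infty$ on $[-1,1]$, and the lemma follows. ∎

Taking $G=\Omega$, for which $a\lesssim e^{-y}$, and summing over intervals gives
$$
\mathbb P(X_t^+>x)\lesssim ne^{-x/34}\qquad(x\ge0). \tag{5.2}
$$
The next lemma says that a type which is present must recently have been in the majority nearby.

**Lemma 5.3.** *Let $L^{20}\varepsilon\le\ell\le L^{-3}$ and $|y|\le3L$. Put $\delta=\ell^2$, $\delta'=L^{-32}\delta$, $J=\lceil L\rceil$ and $s_j=t-\varepsilon^2-(J-j)(\delta-\delta')$ for $0\le j\le J$. Let $\mathcal X$ be a grid of mesh $\sqrt{\delta'}/L$ in $[y-L^3\ell,y+L^3\ell]$. Let $V$ be the event that $\Theta(S_{\delta'}Z_{s_j}(x'))>\frac12$ for some $j$ and some $x'\in\mathcal X$. Then*
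$$
\mathbb P\big(V^c,\ u_t\not\equiv0\text{ on }[y-\ell,y+\ell]\big)=o_n .
$$

*Proof.* Let $G_j$ be the event that, for all $i\le j$, $\|w_{s_i}\|\le e^L$ and $S_{\delta'}u_{s_i}\le S_{\delta'}v_{s_i}$ on $\mathcal X$. Then $\mathbb P(V^c\setminus G_J)=o_n$. Put $U_j(x)=\mathbb E[S_{\delta'}u_{s_j}(x);G_j]\le1$.

Let $|x-y|\le L^3\ell$. On $G_{j+1}$, Lemma A.2 gives $S_{\delta'}u_{s_{j+1}}(x)\lesssim S_{\delta'}v_{s_{j+1}}(x)+o_n$. As $H_1(z)\asymp\min(z^u,z^v)$, it follows that
$$
S_{\delta'}u_{s_{j+1}}(x)\lesssim H_1(S_{\delta'}Z_{s_{j+1}}(x))+o_n .
$$
Lemma 2.1, applied at time $s_j$ with $\beta=1$ and $\sigma=\infty$, now yields
$$
U_{j+1}(x)\le\tfrac12S_{\delta-\delta'}U_j(x)+o_n .
$$
Iterate, shrinking the interval by $L\ell$ on each side at each step. We obtain $U_J\le2^{-J}+o_n=o_n$ on $[y-\ell,y+\ell]$. Cover this interval by at most $n$ intervals of length $2\varepsilon$. For each, Lemma 5.2 applies with $G=G_J$ and $a=o_n$. ∎

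**Proposition 5.4.** *Uniformly in $x$, we have $\mathbb E|\mathbf 1_{\{X^\pm_t>x\}}-\Theta(Z_t(x))|\prec\varepsilon$.*

*Proof.* Put $d_0=L^{25}\varepsilon$. We first show that
$$
\mathbb E[1-\Theta(Z_t(x));X_t^+>x+d_0]\prec\varepsilon\qquad(|x|\le2L). \tag{5.3}
$$
By (5.2) we may ignore the event $X_t^+>2L$. Cover $[x+d_0,2L]$ by $\prec1$ intervals $[y-\ell,y+\ell]$, where $d=2^id_0\le4L$, $\ell=d/L^5$ and $y\in[x+d,x+2d]$. By Lemma 5.3, it suffices to bound $\prec1$ terms of the form
$$
\mathbb E\big[(1-\Theta(Z_t(x)))\,\Theta(S_{\delta'}Z_s(x'))\big]=\mathbb E\big[(1-\Theta(S_{t-s}Z_s(x)))\,\Theta(S_{\delta'}Z_s(x'))\big],
$$
with $x'-x\ge d/2$ and $0<t-s\le3L\ell^2$. The equality uses Lemma A.1(d). By Lemma 5.1, we may replace $Z$ by $Z^\infty$ on the right at cost $\prec\varepsilon$.

On $\{I_s\le x+d/4\}$, the second factor is at most a constant times the square root of
$$
\frac{\int_{|b-x'|\ge d/4}g_{\delta'}(x'-b)\,(\mu_s+\nu_s)(db)}{S_{\delta'}(\mu_s+\nu_s)(x')} .
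$$
The numerator has expectation $o_n$, and the reciprocal of the denominator has bounded expectation. By Cauchy–Schwarz, this event contributes $o_n$. On its complement, the same argument applies to the first factor. This proves (5.3).

For $|x|\le L$, use (5.3) at $x-d_0$. By (4.10) and the Lipschitz continuity of (1.3),
$$
\mathbb P(X_t^+>x)-\mathbb E\Theta(Z_t(x))\prec\varepsilon .
$$
For $|x|>L$ the same bound follows from (5.2) and (1.3). By continuity of (1.3), it also holds with $X^+_t\ge x$.

Since $\Theta(Z_t(x))>0$ forces $u_t(x)>0$, we have $\Theta(Z_t(x))\le\mathbf 1_{\{X_t^+>x\}}$. This proves the claim for $X^+$. Reflecting space and exchanging the types gives it for $X^-$. ∎

*Proof of the upper bounds in Theorem 1.3.* By Proposition 5.4, $\mathbb P(X_j\le x_j\ \forall j)$ differs by $\prec\varepsilon$ from $\mathbb E\prod_j(1-\Theta(Z_{t_j}(x_j)))$. Expand the product and apply Lemma 5.1 with $f_j$ concentrating at $x_j$. Since $Z_{t_j}$ is continuous and $I_{t_j}$ has no atoms, this gives the upper bound in (1.4).

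Proposition 5.4 also gives $\mathbb P(X^-_t<x<X_t^+)\prec\varepsilon$. Integrating over $|x|\le L$, and using (5.2) and its mirror image elsewhere, bounds the expected width. ∎

## 6. Lower bounds

Both lower bounds come from the presence of mixed sites at finite rate.

**Lemma 6.1.** *There is $x\in\mathbb R$ with $\mathbb E\alpha(Z_t(x))\gtrsim\varepsilon/L$.*

*Proof.* Let $\delta=c_0\varepsilon^2$, with $c_0\le1$ to be chosen, and put $R=S_\delta Z_{t-\delta}$. We have $\mathbb E\Theta(R(x))=\mathbb P(I_t>x)$. So there is $x_0=x_0(\varrho,T)$ such that $\Theta(R(-x_0))>\frac12>\Theta(R(x_0))$ with probability at least $\frac34$.

The proofs of (G1) and (G2) apply at any rate. Hence, with probability at least $\frac12$, we have $\|w_{t-\delta}\|\le n^3$ and $R^u=R^v\gtrsim n^{-11}$ at some point of $[-x_0,x_0]$. By Lemma A.2, $\alpha(R)\ge c_1$ within distance $\sqrt\delta/L$ of that point, where $c_1>0$ does not depend on $c_0$.

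By (A.4) and Minkowski's inequality,
$$
\begin{aligned}
\mathbb E\big[|Z_t(x)-R(x)|^2\,\big|\,\mathcal F_{t-\delta}\big]&\lesssim n\int_0^\delta\!\!\int g_{\delta-s}(x-y)^2\,S_sw_{t-\delta}(y)^2\,dy\,ds\\
&\lesssim n|R(x)|^2\int_0^\delta\Big(\frac\delta{s(\delta-s)}\Big)^{1/2}ds\lesssim\sqrt{c_0}\,|R(x)|^2 .
\end{aligned}
$$
For small $c_0$, on $\{\alpha(R(x))\ge c_1\}$ we thus have $\alpha(Z_t(x))\ge c_1/2$ with conditional probability at least $\frac12$. Integrating over $|x|\le x_0+1$ proves the lemma. ∎

*Proof of the lower bounds.* It suffices to take $k=1$. Let $x$ be as in Lemma 6.1. By (4.10),
$$
\mathbb P(X_t^+>x)-\mathbb P(I_t>x)=\mathbb E\big[\mathbf 1_{\{X_t^+>x\}}-\Theta(Z_t(x))\big]\ge\mathbb E\big[\Theta(1-\Theta)(Z_t(x))\big]\gtrsim\varepsilon/L .
$$
With its mirror image, this is the lower bound in (1.4).

For (1.2), use Frullani's formula
$$
-\log\cos\arg z=\int_0^\infty\big(e^{-a\operatorname{Re}z}-\operatorname{Re}e^{-az}\big)\frac{da}a .
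$$
Take $z=\langle Z_t,f\rangle$ for a probability density $f$. Both exponentials are then values of $F$. Restricting the integral to $[n^{-2},n^2]$ costs $O(n^{-2})$ in expectation, and the same is true for $Z^\infty$. Let $f$ concentrate at $x$. Then $\langle Z_t^\infty,f\rangle$ eventually lies on $\partial\mathbb W$, and we obtain
$$
\mathbb E\alpha(Z_t(x))\lesssim\mathbb E\log\frac{\cos\arg Z_t(x)}{\cos(\theta/2)}\lesssim d_\gamma(t)\log n+n^{-2}.
$$
Lemma 6.1 completes the proofs of Theorems 1.2 and 1.3. ∎

## Appendix

### A.1. Martingales, dualities and symmetries

*Heat martingales.* For $M_s=\langle Z_s,S_{t-s}f\rangle$, the coordinates $M^u,M^v$ are continuous martingales with common bracket
$$
[M]_s=\int_0^s\langle\gamma u_rv_r,(S_{t-r}f)^2\rangle\,dr
$$
and covariation $\varrho[M]$ ([EF, Corollary 19], [BHO, Corollary A.4]). This holds for exponentially decaying $f$, and for exponentially growing $f$ if the initial state is rapidly decreasing. By approximation it holds for bounded integrable $f$ if the initial state is bounded.

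Since $e^{i\theta}+e^{-i\theta}+2\varrho=0$, the complex bilinear bracket of any two heat martingales vanishes. Holomorphic functions of them are therefore conformal local martingales.

*Product formula.* Let $G_s(a,b)$ have Gaussian decay, vanish on the diagonal, and be smooth up to the diagonal from either side. Then $\iint u_s(a)v_s(b)G_s(a,b)\,da\,db$ has drift
$$
\iint u_s(a)v_s(b)\big(\partial_s+\tfrac12\partial_a^2+\tfrac12\partial_b^2\big)G_s(a,b)\,da\,db,
$$
with derivatives in the sense of distributions. This follows from Itô's formula by mollification and the continuity of $u_s,v_s$. The covariation term vanishes because $G_s(a,a)=0$.

*Self-duality.* If $Z$ and $Y$ have the same rate, $Z_0$ is tempered and $Y_0$ is rapidly decreasing, then [EF, Proposition 5]
$$
\mathbb EF(Z_t,Y_0)=\mathbb EF(Z_0,Y_t). \tag{A.2}
$$
The function $F$ is symmetric. For smooth test functions $\Phi_s$ and $\mathcal H=\partial_s+\frac12\Delta$, Itô's formula shows, as in [BHO, Proposition A.5], that $F(Z_s,\Phi_s)$ has drift
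$$
F(Z_s,\Phi_s)\Big(-\sqrt2\big(\langle\bar Z_s,\mathcal H\Phi^u_s\rangle+\langle Z_s,\mathcal H\Phi_s^v\rangle\big)+4(1-\varrho^2)\langle\gamma u_sv_s,\Phi^u_s\Phi^v_s\rangle\Big). \tag{A.3}
$$

*Shears.* The map $Z_s(x)\mapsto e^{\lambda x+\lambda^2s/2}Z_s(x+\lambda s)$ preserves the heat equation. It also preserves (1.1), because white noise is shear invariant and the noise coefficient is homogeneous of degree one. Inside $F$, a shear of the forward solution can be transferred to the backward solution, whose rapid decay it preserves. Hence (A.2) holds for sheared forward solutions too.

*Moments at short times.* For integers $m\ge1$ and $\gamma^2t\le1$,
$$
\mathbb Ew_t(x)^m\le C_m\,(S_tw_0(x))^m. \tag{A.4}
$$
Indeed, the moment duality [EF, Proposition 12] bounds each mixed moment of order $m$ by $\mathbb E_x[e^{\gamma\mathcal L_t}\prod_{i\le m}w_0(B_t^i)]$. Here the $B^i$ are independent Brownian motions and $\mathcal L_t$ is their total collision local time. Given the endpoints, $\mathcal L_t/\sqrt t$ has uniformly Gaussian tails.

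### A.2. Some facts on Brownian motion and the heat kernel

**Lemma A.1.** *Let $M$ be a continuous conformal local martingale in $\mathbb W$ with $M_0\ne0$.*

*(a) For $\lambda\ge2$,*
$$
\mathbb P(\sup|M|\ge\lambda|M_0|)+\mathbb P(\inf|M|\le|M_0|/\lambda)\lesssim\alpha(M_0)\lambda^{-p}.
$$
*In particular $\mathbb E\sup|M|^\beta\le C_\beta|M_0|^\beta$ for $|\beta|<p$. In any wedge of opening $\theta'\in[\theta,\pi]$, the two probabilities are $\lesssim\lambda^{-\pi/\theta'}$.*

*(b) If $1\le\beta\le q$ and $|M|\le B$, then*
$$
\mathbb E[(M^*_\infty)^\beta;M^*_\infty\ge2|M_0|]+\mathbb E\int_0^\infty|M|^{\beta-2}d[M]\le C_\beta H_\beta(M_0)\Big(1+\log\frac B{|M_0|}\Big).
$$
*For $\beta<p$, neither the bound $B$ nor the logarithm is needed.*

*(c) $\mathbb E\sup|M-M_0|\lesssim(M_0^uM_0^v)^{1/2}$.*

*(d) $\Theta(M)$ is a martingale, and $H_\beta(M)$ is a supermartingale for $0\le\beta\le p$.*

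*Proof.* Normalize $|M_0|=1$ and put $\alpha_0=\alpha(M_0)$. The process $\log M$ is a planar Brownian motion run with clock $c\int|M|^{-2}d[M]$ and stopped no later than its exit from a strip of width $\theta$.

Separation of variables in the strip gives two bounds. The real part reaches $\pm y$ before the exit with probability $\lesssim\alpha_0e^{-py}$, for $y\ge\log2$. Its expected occupation time of $[y,y+1]$ is $\lesssim\alpha_0e^{-p|y|}$, for all $y$. Parts (a) and (b) follow by integration.

For $\lambda\le3$, (A.1) applied to the smaller coordinate bounds the common bracket and gives $\mathbb P(\sup|M-M_0|\ge\lambda)\lesssim\alpha_0/\lambda$. Indeed, stop when the smaller coordinate reaches $\lambda$; the expected bracket is then $\lesssim\alpha_0\lambda$, and Doob's inequality applies. Together with (a), this bounds the expectation in (c) by $C\alpha_0\log(e/\alpha_0)\lesssim\sqrt{\alpha_0}$.

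For (d), note that $\Theta$ is bounded and harmonic, and that $\Delta H_\beta=(\beta^2-p^2)|z|^{\beta-2}\alpha$. ∎

The inequality (A.1) used above and in Section 3 is the following. For a continuous nonnegative local martingale $N$ and $\eta>0$,
$$
\mathbb P\big(\sup N\ge\eta\ \text{ or }\ [N]_\infty\ge\eta^2\big)\le2N_0/\eta. \tag{A.1}
$$
It follows by stopping at level $\eta$, up to which the expected bracket is at most $\eta N_0$.

**Lemma A.2.** *Let $f\ge0$, $\|f\|\le e^L$, $n^{-5}\le a\le L$ and $|x|,|x'|\le n$. Then*
$$
\int_{|y-x|\ge L\sqrt a}\Big(1+\frac{|x-y|}{\sqrt a}\Big)g_a(x-y)f(y)\,dy\le e^{-L^2/5}.
$$
*If $|x-x'|\le\sqrt a/L$, then $S_af(x)\lesssim S_af(x')+o_n$.*

*Proof.* On the region of integration, the kernel multiplied by $1+y^2$ is at most $n^Ce^{-L^2/4}$. On its complement, $g_a(x-y)\asymp g_a(x'-y)$. ∎
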